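\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title{On the Sylow Subgroups of Group Bases of Integral Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
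The Sylow question asks whether finite groups with isomorphic integral group rings have isomorphic Sylow $p$-subgroups. For odd $p$, and for groups $G$ such that the components of $G/O_{p'}(G)$ are simple, we reduce it to almost simple groups. We then verify the resulting condition for every finite simple group and every $p\ge5$. So for $p\ge 5$ the ring $\Z G$ of an arbitrary finite group determines its Sylow $p$-subgroups modulo the centre of the layer of $G/O_{p'}(G)$. It determines them completely unless $G/O_{p'}(G)$ has a linear or unitary component with non-trivial centre.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $V(\Z G)$ the group of units of augmentation $1$ in $\Z G$. A group basis is a subgroup $H$ of $V(\Z G)$ which is a $\Z$-basis of $\Z G$. We then write $\Z G=\Z H$. Every isomorphism of integral group rings can be normalised to this form. By Hertweck's counterexample \cite{He1}, $G$ and $H$ need not be isomorphic. What remains of the isomorphism problem at a single prime $p$ is the Sylow question:

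\smallskip
(SQ) \emph{If $\Z G=\Z H$, are the Sylow $p$-subgroups of $G$ and $H$ isomorphic?}
\smallskip

This is a weak form of the second Zassenhaus conjecture and of Scott's defect group question, see \cite{KM,MR}. The answer is positive for soluble groups \cite{KR}. More generally it is positive for $p$-constrained groups, by the $F^*$-theorem of Roggenkamp and Scott \cite{HK,He2}. These are the groups for which $G/O_{p'}(G)$ has no components, that is, no quasisimple subnormal subgroups. For arbitrary $G$ the known results require Sylow subgroups of a very special kind, for example abelian or Hamiltonian ones \cite{KS}. We prove the following.

\begin{theorem}\label{main}
Let $p\ge5$ and $\Z G=\Z H$. If all components of $G/O_{p'}(G)$ are simple, then $G$ and $H$ have isomorphic Sylow $p$-subgroups.
\end{theorem}

Nothing is assumed about how $G$ permutes the components or which automorphisms it induces on them. The hypothesis can fail only if $G$ has a composition factor $\PSL^\epsilon_n(q)$ with $p\mid\gcd(n,q-\epsilon)$, where $\epsilon=1$ denotes the linear and $\epsilon=-1$ the unitary case. In particular, for $p\ge5$, (SQ) has a positive answer for \emph{every} finite group whose Sylow $p$-subgroups have nilpotency class at most $p-2$ (Corollary \ref{cor}).

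Kimmerle and Konovalov \cite{KK} reduced the prime graph question to the almost simple images of $G$. In Section 2 we give a reduction of (SQ) in the same spirit. Here images do not suffice. One needs the almost simple \emph{sections} $N_G(S)/C_G(S)$, although $N_G(S)$ is in general not normal and has no evident counterpart in $H$. We show that their group rings can nevertheless be recovered from $\Z G$ at each odd prime dividing $|S|$, and that the action on the components can be recovered too.

In Section 3 we treat the almost simple groups. Field automorphisms are identified by comparing the prime $p$ with a Zsigmondy prime. Diagonal automorphisms are handled by a congruence of Cohn and Livingstone. Section 4 says what is left open.

\section{The reduction to almost simple groups}

In this section $p$ is an odd prime, $R=\Z_p$ and $k=\F_p$. The augmentation is denoted by $\eps$. For a normal subgroup $L$, the ideal of the group ring generated by all $x-1$, $x\in L$, is denoted by $I(L)$. We fix embeddings of $\overline\Q$ into all $\overline\Q_r$.

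Let $S$ be a non-abelian simple normal subgroup of a group $A$. Write $\Irr^+(A)$ for the set of irreducible characters which are non-trivial on $S$. For a class function $c$ let $c^0$ be obtained by subtracting from $c$ its mean value on each coset of $S$. For a character this deletes the constituents outside $\Irr^+(A)$. Put $a*b=(ab)^0$.

Let $S\le A,A^*\le\Aut(S)$. A \emph{link} between $A^*$ and $A$ is a family of augmented isomorphisms $\alpha_r:\Z_rA^*\to\Z_rA$, one for each odd prime $r$ dividing $|S|$, such that
\begin{itemize}
\item each $\alpha_r$ maps $I(S)$ onto $I(S)$;
\item all $\alpha_r$ induce the same bijection $a\mapsto a^*$ from $\Irr^+(A)$ to $\Irr^+(A^*)$, and this bijection preserves the product $*$.
\end{itemize}
Put $\bar A=A/S$ and $\tilde A=\bar A/O_{p'}(\bar A)$. Fix a Sylow $p$-subgroup $\Sigma$ of $\Aut(S)$ and let $\bar\Sigma$ be its image in $\Out(S)$. For $p\mid|S|$ we consider the following property of $S$.

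\smallskip
$(\mathrm R_p)$ \emph{Suppose that $\alpha_p$ belongs to a link and induces a group isomorphism $\iota:\tilde A^*\to\tilde A$. Then, after conjugating $A$ and $A^*$ in $\Aut(S)$, the groups $U=\bar A\cap\bar\Sigma$ and $U^*=\bar A^*\cap\bar\Sigma$ are Sylow subgroups of $\bar A$ and $\bar A^*$, and some automorphism $\gamma$ of $\Sigma$ stabilising $\Sigma\cap S$ induces an isomorphism $U^*\to U$ which agrees with $\iota$.}

\begin{theorem}\label{reduce}
Let $p$ be odd and $\Z G=\Z H$. Assume that each component of $G/O_{p'}(G)$ is simple and satisfies $(\mathrm R_p)$. Then $G$ and $H$ have isomorphic Sylow $p$-subgroups.
\end{theorem}

We use four known results.

\smallskip
(A) The class sums of $G$ and $H$ coincide, and this identifies the character tables. There is a lattice isomorphism $L\mapsto L^*$ between the normal subgroups, with $|L|=|L^*|$ and $I(L)=I(L^*)$ \cite{Se}. Corresponding minimal normal subgroups are isomorphic \cite{KLST}.

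(B) (Weiss \cite[Theorem 3]{We}, \cite[Appendix, (50.2)]{Se}, see also \cite[\S7]{MSZ}.) Let $P$ be a $p$-group and $\zeta$ a primitive $p$-th root of unity. Let $\cO$ be a finite unramified extension of $\Z_p[\zeta]$ and $\pi=\zeta-1$. An $\cO P$-lattice which is a permutation module modulo $\pi$ is a direct sum of lattices induced from lattices of rank one. For odd $p$, an $RP$-lattice which is a permutation module modulo $p$ is a permutation lattice.

(C) ($F^*$-theorem \cite{He2}.) Let $Q$ be a normal $p$-subgroup of $K$ with $C_K(Q)\le Q$. An augmented automorphism of $RK$ stabilising $I(Q)$ maps $K$ to a conjugate of $K$ under a unit of $RK$.

(D) (Ward--Coleman lemma, see \cite{He2}.) A unit of $RK$ which normalises a $p$-subgroup of $K$ acts on it like an element of $K$.
\smallskip

We shall combine (B) with the standard fact that a homomorphism between the reductions modulo $p^i$ of two $p$-permutation lattices lifts to the lattices.

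\begin{lemma}\label{weight}
Let $N\cong S^n$ be a non-abelian minimal normal subgroup of $G$. Let $s_j$ be the sum of the elements of $N$ with exactly $j$ non-trivial coordinates, and define $s_j^*$ in the same way for $N^*$. Then $s_1=s_1^*$.
\end{lemma}

{\bf Proof.} By (A) each $s_j$ is the sum of a normal subset $T_j$ of $H$, and the $T_j$ partition $N^*$. The coefficient of $1$ in $s_1^2$ is $|T_1|$, so $T_1=T_1^{-1}$. The products $s_1s_j$ show that the Cayley graph of $N^*$ with respect to $T_1$ is distance-regular with the parameters of the Hamming graph $H(n,|S|)$. Since $|S|\ne4$, it is a Hamming graph by Egawa's theorem \cite{Eg}.

Left translations permute its $n$ directions. This gives a homomorphism $N^*\to\Sym(n)$ whose kernel is normal in $H$. It is not injective, because $2^n$ divides $|N^*|$ but not $n!$. So it is trivial, and the same holds for right translations. Hence the cliques of each direction are the cosets of a normal subgroup of $N^*$ of order $|S|$. These $n$ subgroups are the simple factors of $N^*$, and their union is $T_1\cup\{1\}$. \qed

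\smallskip
For a finite $X$-set $\Delta$ let $R^\Delta\rtimes X$ be the skew group ring over the ring of functions on $\Delta$. The characteristic function of a point $\delta$ is denoted by $e_\delta$.

\begin{lemma}\label{lift}
Let $X,Y,W$ be finite groups with $RX=RY$. Let $\Delta$ be a finite $(X\times W)$-set and $\Delta^*$ a finite $(Y\times W)$-set. For $i\ge1$, every $W$-equivariant ring isomorphism $(R/p^i)^{\Delta^*}\rtimes Y\to(R/p^i)^\Delta\rtimes X$ which is the identity on the image of $RX$ lifts to an isomorphism with the same properties over $R$.
\end{lemma}

{\bf Proof.} Both rings over $R$ are lattices for $X\times X\times W$, and $R^\Delta\rtimes X$ is a permutation lattice. By (B) the other one is a $p$-permutation lattice. So the given map lifts to an isomorphism $\theta$ of lattices.

Suppose that $\theta$ is multiplicative modulo $p^j$, $j\ge i$. Modulo $p^{j+1}$ the defect $c(a,b)=\theta(ab)-\theta(a)\theta(b)$ is an $RX$-balanced Hochschild cocycle. The element $\sum_{\delta\in\Delta^*}e_\delta\otimes e_\delta$ is a $W$-invariant separability idempotent over $RY$. Hence $h(a)=\sum_\delta\theta(e_\delta)c(e_\delta,a)$ is a homomorphism of $(X\times X\times W)$-modules with
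$$c(a,b)\equiv\theta(a)h(b)-h(ab)+h(a)\theta(b)\pmod{p^{j+1}}.$$
Lift $h$ to a homomorphism of lattices. Then $\theta+h$ is multiplicative modulo $p^{j+1}$ and congruent to $\theta$ modulo $p^j$. The limit is the required isomorphism. \qed

\smallskip
Now let $N$ be a product of non-abelian minimal normal subgroups of $G$, each of order divisible by $p$. Let $S_\omega$, $\omega\in\Omega$, be its simple factors, and put $X=G/N$ and $Y=H/N^*$. Further put
$$G_\omega=N_G(S_\omega)\Big/\prod_{\omega'\ne\omega}S_{\omega'},\qquad A_\omega=N_G(S_\omega)/C_G(S_\omega),\qquad \cE=R^\Omega\rtimes X.$$
Let $\cG$ be the quotient of $R^\Omega\rtimes G$ by the relations $e_\omega s=e_\omega$ for $s\in S_{\omega'}$, $\omega'\ne\omega$. It is a crossed product of $\prod_\omega RS_\omega$ with $X$, and $e_\omega\cG e_\omega=RG_\omega$. The corresponding objects for $H$ carry a star.

\begin{prop}\label{local}
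There are isomorphisms $\cG^*\cong\cG$ and $\cE^*\cong\cE$ compatible with the natural maps $RG\to\cG\to\cE$ and $RX\to\cE$. They respect the direct factors belonging to the minimal normal subgroups in $N$.
\end{prop}

{\bf Proof.} If $\chi\in\Irr(G)$ lies over $\bigotimes_\omega\theta_\omega\in\Irr(N)$, call the number of non-trivial $\theta_\omega$ the \emph{weight} of $\chi$. In the notation of Lemma \ref{weight}, $s_1$ acts as the scalar $n(|S|-1)-j|S|$ when $j$ of the $n$ factors are non-trivial. So $G$ and $H$ define the same weights, for each minimal normal subgroup separately.

Let $e\in\Q G$ be the central idempotent belonging to the characters of weight one. Let $\Lambda_\omega$ be the quotient of $RS_\omega$ by the sum of the group elements, and let $I_\omega\subset\Lambda_\omega$ be the image of the augmentation ideal. Then $e\Q_pG$ is a crossed product of $\prod\Q_p\Lambda_\omega$ with $X$, and $eI(N)$ is the sum of the $G$-translates of $\prod I_\omega$. The lattice $I_\omega$ is dual to $\Lambda_\omega$ for the symmetrising form of $\Q_pS_\omega$, so its left order is $\Lambda_\omega$. Comparing homogeneous components, we see that
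$$\mathcal L=\{a\in e\Q_pG: a\,eI(N)\subseteq eI(N)\}$$
is the crossed product of $\prod\Lambda_\omega$ with $X$. The definition of $\mathcal L$ gives the same order for $G$ and $H$. As $\Lambda_\omega/I_\omega=R/|S_\omega|$, we obtain
$$\Big(\prod_{\Omega}R/|S_\omega|\Big)\rtimes X=\mathcal L/eI(N)=\Big(\prod_{\Omega^*}R/|S^*_\omega|\Big)\rtimes Y.$$
Lemma \ref{lift}, applied to each orbit with $W=1$, lifts this to $\cE^*\cong\cE$. Finally $RS_\omega$ is the fibre product of $\Lambda_\omega$ and $R$ over $R/|S_\omega|$. So $\cG$ is the fibre product of $\mathcal L$ and $\cE$ over $\mathcal L/eI(N)$, and likewise for $\cG^*$. \qed

\smallskip
From now on we identify $\cG^*=\cG$ and $\cE^*=\cE$. These rings contain two systems of idempotents, $(e_\omega)$ and $(e^*_\omega)$. Let $\omega\in\Omega$ and $\omega^*\in\Omega^*$ lie in corresponding orbits, of length $n$. Then $(\cG e_\omega)^n\cong(\cG e^*_{\omega^*})^n$. By the Krull--Schmidt theorem $e^*_{\omega^*}$ and $e_\omega$ are conjugate in $\cG$.

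\begin{prop}\label{almost}
Any unit of $\cG$ conjugating $e^*_{\omega^*}$ to $e_\omega$ induces an augmented isomorphism $RA^*_{\omega^*}\to RA_\omega$ which maps $I(S^*_{\omega^*})$ onto $I(S_\omega)$. The resulting bijection on $\Irr^+$ preserves $*$. It depends only on the class sum correspondence, and not on $p$, $N$ or the unit.
\end{prop}

{\bf Proof.} Write $S$, $A$, $A^*$ without indices. The unit gives an isomorphism $\alpha:RG^*_{\omega^*}\to RG_\omega$. It respects $I(S)$, which is the kernel of the map to $\cE$. It is augmented, because the trivial module of $G_\omega$ is $e_\omega\cE\otimes_{RX}R$.

The characters of weight one belonging to the orbit of $\omega$ are the characters $a^G$ induced from $N_G(S)$, where $a\in\Irr^+(G_\omega)$. The bijection $a\mapsto a^*$ given by $\alpha$ is characterised by $a^G=(a^*)^H$. By Mackey's formula the part of weight one of $a^Gb^G$ is $(a*b)^G$. So the bijection preserves $*$.

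Call a subset of $\Irr^+(G_\omega)$ closed if it contains the constituents of $a*b$ whenever it contains $a$ and $b$. We claim that $\Irr^+(A)$ is the smallest non-empty closed subset. Let $V$ afford a member of a closed subset $\mathcal S$. For any module $M$ write $M=M^S\oplus M^+$. We show by induction that the constituents of $(V^{\otimes j})^+$ lie in $\mathcal S$. This is clear for $j\le2$. For $j\ge3$ put $M=(V^{\otimes(j-2)})^+$. Then
$$(V^{\otimes j})^+=\big((V^{\otimes(j-1)})^+\otimes V\big)^+\ \oplus\ (M\otimes V)^S\otimes V.$$
A vector lying both in $(M\otimes V)^S\otimes V$ and in $M\otimes(V\otimes V)^S$ is fixed by all $(s,s,1)$ and $(1,t,t)$ in $S^3$. So it is fixed by their commutators, hence by $1\times S\times1$, and it is zero. Thus the second summand embeds in $(M\otimes(V\otimes V)^+)^+$, which completes the induction. The kernel of $V$ centralises $S$. By Burnside's theorem every irreducible character of $A$ occurs in some $V^{\otimes j}$, and the claim follows.

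So $\alpha$ matches $\Irr^+(A^*)$ with $\Irr^+(A)$. The image of $RG_\omega$ in the corresponding components, taken modulo $I(S)$ and $p$, is $k\bar A$. Hence $R\bar A^*$, viewed through $\alpha$ as an $RG_\omega$-lattice, reduces to the permutation module $k\bar A$. By (B) it is isomorphic to $R\bar A$. Therefore $\alpha$ also matches $\Irr(\bar A^*)$ with $\Irr(\bar A)$, and it induces an isomorphism $RA^*\to RA$. \qed

\smallskip
Next we compare the actions on $\Omega$ and $\Omega^*$. Put $\bar\cE=\cE/p\cE$, and let $\tau$ be the bimodule automorphism of $\bar\cE\otimes_{kX}\bar\cE$ given by $e_\omega\otimes e_{\omega'}x\mapsto e_{\omega'}\otimes e_\omega x$ for $x\in X$. Define $\tau^*$ in the same way from $\Omega^*$ and $Y$.

\begin{lemma}\label{flip}
$\tau=\tau^*$.
\end{lemma}

{\bf Proof.} We describe $\tau$ using only the ring homomorphisms of Proposition \ref{local}. Homology has coefficients in $k$. For $i>0$ we have
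$$\Tor_i^{kG}(kX,kX)=H_i(N)\otimes kX,\qquad U_i:=\Tor_i^{\cG/p}(\bar\cE,\bar\cE)=\bigoplus_\omega H_i(S_\omega)\otimes kX.$$
The natural map from the first to the second is induced by the projections $N\to S_\omega$. The idempotent $e_\omega$ acts on $U_i$ from the left as the projection onto the $\omega$-summand. Cutting the bar complex $kX\otimes(kG)^{\otimes\bullet}\otimes kX$ in two defines a coproduct over $kX$ on $\Tor_*^{kG}(kX,kX)$. On the quasi-isomorphic subcomplex $k\otimes(kN)^{\otimes\bullet}\otimes kX$ this is the Alexander--Whitney map. So it induces the usual cocommutative coproduct of $H_*(N)$.

As $p$ divides $|S_\omega|$, each ring $H^*(S_\omega,k)$ has non-nilpotent elements of positive degree. So there are even $i\ne j$, both positive, with $H_i(S_\omega)\ne0\ne H_j(S_\omega)$ for all $\omega$. The kernel of $U_i\otimes_{kX}U_j\to U_i\otimes_{\bar\cE}U_j$ is
$$L_{ij}=\bigoplus_{\omega\ne\omega'}H_i(S_\omega)\otimes H_j(S_{\omega'})\otimes kX.$$
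The coproduct maps $H_{i+j}(N)\otimes kX$ to $U_i\otimes_{kX}U_j$ and to $U_j\otimes_{kX}U_i$, and these two maps differ by the interchange of the homology factors. Since $i\ne j$, the first one sends a cross product $u\times v$ with $u\in H_i(S_\omega)$, $v\in H_j(S_{\omega'})$, $\omega\neq\omega'$, to $u\otimes v$. So its image contains $L_{ij}$, and the interchange $L_{ij}\to L_{ji}$ is determined by the rings.

Thus $L_{ij}$ carries two left actions of $\bar\cE$ which are the same for $G$ and $H$: its own, $\rho_1$, and the action $\rho_2$ transported from $L_{ji}$. Define maps on $\bar\cE\otimes_{kX}\bar\cE$ by
$$m(a\otimes b)=ab,\qquad m_{12}(a\otimes b)=\rho_1(a)\rho_2(b),\qquad m_{21}(a\otimes b)=\rho_2(a)\rho_1(b).$$
The kernel of $m$ is spanned by the $e_\omega\otimes e_{\omega'}x$ with $\omega\ne\omega'$. The kernel of $m_{21}$ is spanned by those with $\omega=\omega'$. So $\tau$ is the unique linear map with $m\tau=m$ and $m_{21}\tau=m_{12}$. \qed

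\smallskip
Assume now that $O_{p'}(G)=1$, that the components of $G$ are simple, and that $N$ is their product. Let $X_0$ and $Y_0$ be the kernels of the actions on $\Omega$ and $\Omega^*$. They correspond under (A), being the kernels of $\cE\otimes_{RX}R$. Put $\tilde X=X/O_{p'}(X_0)$ and $\tilde Y=Y/O_{p'}(Y_0)$, and let $\tilde X_0$, $\tilde Y_0$ be the images of $X_0$, $Y_0$.

\begin{prop}\label{conj}
After conjugating $H$ and the $e^*_\omega$ by a unit of $RG$, we have $\tilde X=\tilde Y$, and $\Omega^*$ can be identified with $\Omega$ as an $\tilde X$-set so that $e^*_\omega\equiv e_\omega$ modulo $p$ in $R^\Omega\rtimes\tilde X$.
\end{prop}

{\bf Proof.} Units of $R\tilde X$ lift to $RG$, so it suffices to conjugate in $R\tilde X$.

\emph{Step 1.} The group $C_G(N)$ has no components and $O_{p'}(C_G(N))=1$. It embeds as a normal subgroup in $\tilde X_0$, with soluble quotient by Schreier's conjecture. So $\tilde X_0$ has no components, and $Q=O_p(\tilde X_0)$ contains its centraliser in $\tilde X_0$. The kernel of $\tilde X_0$ on $Q/\Phi(Q)=\Tor_1^{R\tilde X}(R[\tilde X/Q],k)$ is then a $p$-group. By (A) so is the kernel of $\tilde Y_0$ on this module. Hence $Q^*=O_p(\tilde Y_0)$ contains its centraliser in $\tilde Y_0$. In particular $R\tilde X_0$ and $R\tilde Y_0$ are indecomposable rings.

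\emph{Step 2.} Let $n=|\Omega|$. The $n$-th tensor power of $\bar\cE$ over $kX$ is $k^{\Omega^n}\rtimes X$. Its multiplication and the action of $\Sym(n)$ on it are composed from $\tau$ and $m$. So is the condition defining the direct factor $k^\Delta\rtimes X$, where $\Delta$ is the set of tuples with distinct entries. By Lemma \ref{flip} we have $k^\Delta\rtimes X=k^{\Delta^*}\rtimes Y$ as rings with $\Sym(n)$-action. By Lemma \ref{lift} this identification lifts to $R$. We pass to the quotient $R^\Delta\rtimes\tilde X=R^{\Delta^*}\rtimes\tilde Y$.

Each $X$-orbit on $\Delta$ gives a direct factor which is a matrix ring over $R\tilde X_0$. By Step 1 these factors are the blocks, and similarly for $Y$. Fix one block $\mathcal D$. Identify $\Omega$ and $\Omega^*$ with $\{1,\dots,n\}$ by means of a tuple in each of the two orbits belonging to $\mathcal D$. The stabiliser $W$ of $\mathcal D$ in $\Sym(n)$ is then the image of $X$, and also the image of $Y$. We get
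$$\mathcal D=R^W\rtimes\tilde X=R^W\rtimes\tilde Y.$$
The group $W$ acts on $\mathcal D$ with fixed ring $R\tilde X$. It permutes regularly each of the two systems of idempotents $(d_w)$ and $(d_w^*)$.

By the Krull--Schmidt theorem there are $a\in d_1\mathcal Dd_1^*$ and $b\in d_1^*\mathcal Dd_1$ with $ab=d_1$ and $ba=d_1^*$. Then $u=\sum_wa^w$ is a unit of $R\tilde X$ with inverse $\sum_wb^w$, and $ud_w^*u^{-1}=d_w$. So we may assume $d_w^*=d_w$. The $i$-th tensor factor gives a map $k^\Omega\rtimes\tilde X\to\mathcal D/p$ with $e_\omega\mapsto\sum_{w(i)=\omega}d_w$. These maps are jointly injective, so $e_\omega^*\equiv e_\omega$ modulo $p$. Moreover the $W$-gradings of $R\tilde X$ defined by $\tilde X$ and by $\tilde Y$ now agree, since in both the part of degree $w$ is $\{x:xd_1=d_wx\}$.

\emph{Step 3.} Let $B=C_p^{\,\Omega}$, $\hat X=B\rtimes\tilde X$ and $\hat Y=B\rtimes\tilde Y$. Because the gradings agree, $R\hat X=R\hat Y$. The subgroups $B\times Q$ and $B\times Q^*$ contain their centralisers and define the same ideal. Following a device of Kimmerle (see \cite{HK}), apply (C) to $\hat X\times\hat Y$ and the interchange of the factors of $R\hat X\otimes R\hat Y$, and then augment the second factor. This gives a unit $v$ of $R\hat X$ with $\eps(v)=1$ and $v^{-1}\hat Yv=\hat X$.

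Both groups map onto $B\rtimes W$ in $R[B\rtimes W]$. The image $\bar v$ of $v$ normalises this group, and hence normalises $B=(B\rtimes W)\cap(1+I(B))$. By (D) we may assume that $\bar v$ centralises $B$. Since $W$ acts faithfully on $B$, each $y\in\hat Y$ then has the same degree as $v^{-1}yv$. So the component $v_1$ of $v$ of degree $1\in W$ satisfies $yv_1=v_1(v^{-1}yv)$, and $v^{-1}v_1$ is central.

The $B$-conjugacy classes of $B\rtimes W$ outside $B$ have length divisible by $p$. Hence $\eps(v_1)\equiv1$ modulo $p$. The centre of $R\hat X$ is local, so $v_1$ is a unit. Its image in $R\tilde X_0$ conjugates $\tilde Y$ to $\tilde X$ and commutes with the $e_\omega$. \qed

\smallskip
{\bf Proof of Theorem \ref{reduce}.} By (A) we may assume $O_{p'}(G)=1$. Normalise as in Proposition \ref{conj} and fix $\omega\in\Omega$. In $R^\Omega\rtimes\tilde X$ the unit $\sum_{\omega'}e_{\omega'}e^*_{\omega'}$ commutes with $\tilde X$ and conjugates $e_\omega^*$ to $e_\omega$. So a unit of $\cG$ conjugating $e_\omega^*$ to $e_\omega$ induces an inner automorphism on the group ring of the stabiliser $\tilde X_\omega$. After correcting it by a unit of $RG_\omega$, it induces the identity there.

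Let $\alpha_p:RA_\omega^*\to RA_\omega$ be the isomorphism obtained from this unit by Proposition \ref{almost}. The centralisers of $S_\omega$ and $S^*_\omega$ define the same ideal of $R\tilde X_\omega$, so they have the same image in $\tilde X_\omega$. Thus $\tilde A_\omega$ and $\tilde A_\omega^*$ are the same quotient of $\tilde X_\omega$, and $\alpha_p$ induces the resulting isomorphism $\iota$. For the other odd primes $r\mid|S_\omega|$ apply Proposition \ref{almost} with $r$ in place of $p$, taking for $N$ the minimal normal subgroup containing $S_\omega$. This completes $\alpha_p$ to a link. So $(\mathrm R_p)$ yields an automorphism $\gamma_\omega$ of a Sylow subgroup $\Sigma_\omega$ of $\Aut(S_\omega)$.

Choose Sylow $p$-subgroups of $X$ and $Y$ with the same image in $\tilde X$, and identify both with this image $V$. Let $\lambda_\omega:V_\omega\to\bar A_\omega$ and $\lambda_\omega^*:V_\omega\to\bar A^*_\omega$ be the natural maps. They correspond under $\iota$. After conjugation $\lambda^*_\omega$ takes values in $U^*$, and $\gamma_\omega\lambda^*_\omega$ agrees with $\lambda_\omega$ modulo $O_{p'}(\bar A_\omega)$. By the Schur--Zassenhaus theorem these two maps are conjugate. So for a suitable identification of $S_\omega^*$ with $S_\omega$ and a suitable choice of $\Sigma_\omega$ we have $\lambda_\omega=\gamma_\omega\lambda_\omega^*:V_\omega\to\bar\Sigma_\omega$.

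Do this for one $\omega$ in each $V$-orbit, and choose coset representatives of $V_\omega$ in $V$. The outer action of $V$ on $N$ is then the homomorphism
$$V\longrightarrow\prod_\omega\bar\Sigma_\omega\wr\Sym(V/V_\omega)$$
induced from the $\lambda_\omega$. Since $Z(N)=1$, the preimage of $V$ in $G$ is the pullback of $\Aut(N)\to\Out(N)$ along this map. So the pullback of $\prod\Sigma_\omega\wr\Sym(V/V_\omega)$ is a Sylow $p$-subgroup of $G$. The same description holds for $H$ with the $\lambda_\omega^*$. Applying $\gamma_\omega$ in every coordinate gives an isomorphism between the two pullbacks. \qed

\section{Almost simple groups and applications}

\begin{theorem}\label{simple}
Every non-abelian finite simple group satisfies $(\mathrm R_p)$ for every prime $p\ge5$ dividing its order.
\end{theorem}

Together with Theorem \ref{reduce} this proves Theorem \ref{main}. We first show that isomorphisms of principal blocks respect gradings by cyclic $p$-groups. Let $\cO$ and $\pi$ be as in (B).

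\begin{prop}\label{graded}
Let $K$ and $K^*$ be finite groups with epimorphisms onto a $p$-group $U$. Suppose that the principal blocks of $\cO K$ and $\cO K^*$ are identified with one ring $B$, in such a way that the two maps $B\to\cO U$ agree. Let $\mu:U\to\Z/p^c$ be an epimorphism, and let $(B_a)$ and $(B_a^*)$ be the two resulting gradings of $B$. Then, after an unramified extension of $\cO$, there is a unit $u\in B$ with $u^{-1}B_a^*u=B_a$ for all $a$, whose image in $\cO U$ is central.
\end{prop}

{\bf Proof.} The block idempotent is supported on $p$-regular elements, so the gradings are defined. By induction we may assume that the coarser gradings by $\Z/p^{c-1}$ agree. Denote their components by $B_{[i]}$, $0\le i<p^{c-1}$. Let $\xi^{p^{c-1}}=\zeta$. Let $t$ and $t^*$ be the automorphisms of $\cO[\xi]\otimes B$ which act as $\xi^a$ on $B_a$ and on $B_a^*$ respectively. On $B_{[i]}$ both $\xi^{-i}t$ and $\xi^{-i}t^*$ are defined over $\cO$ and are the identity modulo $\pi$. So the same holds for $s=t^*t^{-1}$ on $B$. Also $\eps t^*=\eps t$, so $s$ is augmented.

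\emph{The automorphism $s$ is inner.} Extend $s$ by the identity on the other blocks. Let a Sylow $p$-subgroup $P$ of $K$ act on $\cO K$ by $g\cdot m=s(g)mg^{-1}$. Modulo $\pi$ this is a permutation module, so by (B) it is a direct sum of induced rank one lattices. The functional $\eps$ is $P$-invariant. Modulo $\pi$ it vanishes on the fixed vectors of every summand induced from a proper subgroup, but it does not vanish on the fixed vector $1$. Hence some summand of rank one has a generator $z$ with $\eps(z)\in\cO^\times$, and $z$ is then fixed by $P$.

Replace $z$ by the $B$-component of $\sum_{g\in K/P}s(g)zg^{-1}$. Now $s(b)z=zb$ for all $b\in B$, and $\eps(z)\in\cO^\times$. Modulo $\pi$ the element $z$ is therefore a central unit. Central units lift, so we may assume $z\equiv1$ modulo $\pi$. As $s$ preserves each $B_{[i]}$, we may also replace $z$ by its component in $B_{[0]}$.

\emph{Construction of $u$.} Put $T(m)=z\,t(m)$. Then $T(bmb')=t^*(b)T(m)t(b')$. On $B_{[i]}$ we can write $T=\xi^i(1+\pi D)$ with $D$ defined over $\cO$. Since $t^p=(t^*)^p$, the operator $T^pt^{-p}=(1+\pi D)^p$ is multiplication by a central element. Now
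$$(1+\pi D)^p\equiv1+\pi^p(D^p-D)\pmod{\pi^{p+1}},$$
and $Z(B)$ is local. So modulo $\pi$ the operator $D^p-D$ is a scalar plus a nilpotent operator. Extend $\cO$ and multiply $z$ by a scalar in $1+\pi\cO$ so that the eigenvalues of $D$ modulo $\pi$ lie in $\F_p$.

By Hensel's lemma $B_{[i]}=\bigoplus_{j}M_{i+jp^{c-1}}$, where $D-j$ is nilpotent modulo $\pi$ on the $j$-th summand. We have $B_a^*M_0B_{a'}\subseteq M_{a+a'}$, and similarly for the other $M_a$. If $y\in K^*$ and $x\in K$ have degree $a$, it follows that $M_a=yM_0=M_0x$. So all $M_a$ are isomorphic as right $B_0$-modules, and their sum $B$ is free of rank $p^c$. Hence $M_0=uB_0$ for some $u$. Then $M_a=uB_a$, so $u$ is a unit, and $u^{-1}B_a^*u=B_a$.

Let $v$ be the image of $u$ in $\cO U$. For $x\in U$ the element $v^{-1}xv$ is homogeneous of the same degree as $x$. So each homogeneous component $v_a$ satisfies $xv_a=v_a(v^{-1}xv)$. One of them is a unit, since $\cO U$ is local, and then $vv_a^{-1}$ is central. It remains to multiply $u$ on the right by a homogeneous unit lifting $v_a^{-1}$. \qed

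\smallskip
Let $p\ge5$. If $p\nmid|\Out(S)|$, then $(\mathrm R_p)$ is trivial. So from now on $S$ is of Lie type over the field with $q=\ell^f$ elements, where $\ell=p$ is allowed. We recall some facts from \cite[\S\S2.5, 4.9, 4.10]{GLS}.

The group $\Out(S)$ is the semidirect product of $\Inndiag(S)/S$ with the group $\Psi$ of field and graph automorphisms. The Sylow $p$-subgroup $\Phi$ of $\Psi$ is a cyclic direct factor, and it consists of field automorphisms. Let $\nu:\Out(S)\to\Phi$ be the projection. We may take $\bar\Sigma=D\rtimes\Phi$, where $D$ is the Sylow $p$-subgroup of $\Inndiag(S)/S$.

We have $D=1$ unless $S=\PSL_n^\epsilon(q)$ with $p\mid\gcd(n,q-\epsilon)$. In that case $D$ is cyclic and $\Psi$ is abelian. Let $p^a$ be the $p$-part of $q-\epsilon$. Using an orthonormal basis in the unitary case, we have
$$\Sigma=T\rtimes(\Pi\times\Phi).$$
Here $T$ is the group of diagonal matrices of order dividing $p^a$, modulo scalars, and $\Pi$ is a Sylow $p$-subgroup of the permutation matrices. The group $\Phi$ acts faithfully on $T$ by power maps, so $|\Phi|<p^a$. For $j$ prime to $p$, let $\gamma_j$ be the $j$-th power map on $T$ and the identity on $\Pi\times\Phi$. It is an automorphism of $\Sigma$ which stabilises $\Sigma\cap S$ and acts on $D$ as the $j$-th power.

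Let $\varphi\in\Phi$ have order $p^c$, and let $S_0$ be the adjoint group of the same type over the subfield of index $p^c$. The Lang--Steinberg theorem, in the form of Shintani descent, gives the following facts about the coset $\Inndiag(S)\varphi$.
\begin{itemize}
\item[(L1)] The centraliser in $S$ of each of its elements embeds in $S_0$.
\item[(L2)] Its elements of order $p^c$ are conjugate to $\varphi$.
\item[(L3)] It contains an element of order $p^{c+1}$.
\end{itemize}
For (L3) note that $p$ divides $|S_0|$, because $p$ divides $|S|$ and $q^{1/p^c}\equiv q$ modulo $p$.

Now let $A$, $A^*$, $(\alpha_r)$ and $\iota$ be as in $(\mathrm R_p)$. The map $\nu$ is defined on $\tilde A$ and on $\tilde A^*$.

\begin{prop}\label{field}
$\nu\iota=\nu$.
\end{prop}

{\bf Proof.} The situation is symmetric in $A$ and $A^*$, so we may assume $\nu(\bar A^*)\ne1$. Then $p\mid f$. It suffices to prove $\nu(\iota x)=\nu(x)$ for the $p$-elements $x\in\bar A^*$ with $\nu(x)\ne1$, since each Sylow subgroup of $\bar A^*$ is generated by such elements.

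\emph{Step 1: a second prime.} Let $h$ be maximal such that the $h$-th cyclotomic polynomial in $q$ divides the order polynomial of $S$. It divides it exactly once. As $hf\ge10$, Zsigmondy's theorem gives a prime $r$ modulo which $\ell$ has order $hf$. This odd prime divides neither $|\Out(S)|$ nor the order of a Borel subgroup, and a Sylow $r$-subgroup $C$ of $S$ is cyclic and non-trivial.

Put $m=|N_S(C):C_S(C)|$. Then $H_{2mj}(S,\F_r)$ is one-dimensional for all $j\ge1$. The group $\Out(S)$ acts on it by $\chi_0^j$, for a linear character $\chi_0$ whose kernel consists of the automorphisms acting on the subgroup of order $r$ in $C$ like inner ones. Diagonal automorphisms lie in this kernel, since they are induced by a maximal torus containing $C$. An element of order $p$ in $\Phi$ does not, by (L1), since $r\nmid|S_0|$. Choose $j$ so that $\chi=\chi_0^j$ is the $p$-part of $\chi_0$. Then $\chi$ is the composite of $\nu$ with a faithful character of $\Phi$. We regard $\chi$ as a complex character of both $A$ and $A^*$.

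The projective cover of the trivial $\F_rS$-module is a summand of the permutation module on the Borel subgroups. So its ordinary constituents are principal series characters, which are $r$-rational. By the theory of cyclic blocks its character is $1+\theta$ with $\theta$ irreducible. Since $r\nmid|A:S|$, the projective covers of the $A$-modules $1$ and $\chi$ have characters $1+a$ and $\chi+a\chi$, where $a$ extends $\theta$. The same holds for $A^*$.

The isomorphism $\alpha_r$ preserves the trivial module. It also preserves the module $\chi$, because $H_{2mj}(S,\F_r)=\Tor_{2mj}^{\Z_rA}(\Z_r\bar A,\F_r)$. Hence $a^*$ extends $\theta$ and
\begin{equation}\label{atr}
(a\chi)^*=a^*\chi .
\end{equation}
On the other hand, apply Proposition \ref{graded} to $\alpha_p$ and the grading defined by $\chi$. It shows that
\begin{equation}\label{atp}
(b\chi)^*=b^*\cdot(\chi\circ\iota)\quad\text{for all $b\in\Irr^+(A)$ in the principal $p$-block.}
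\end{equation}

\emph{Step 2: the coset $x$ contains two non-conjugate $p$-elements and an element of even order.} Here we may conjugate in $\Aut(S)$. Let $\varphi=\nu(x)$ have order $p^c$.

If $D=1$ we may assume $x=S\varphi$. The element in (L3) has a conjugate in $S\varphi$ by Sylow's theorem, and $C_S(\varphi)$ has even order.

If $D\ne1$ we may assume that $x$ contains $t_1\varphi$ with $t_1=\diag(\eta,1,\dots,1)\in T$. It then also contains $t_2\varphi$, where $t_2=t_1\diag(1,\xi,\xi^{-1},1,\dots,1)$ and $\xi$ has order $p^a$. We have $(t_i\varphi)^{p^c}=t_i^{\,e}$, where $e$ has $p$-part $p^c<p^a$. The matrix $t_1^e$ has an eigenvalue of multiplicity at least $n-1$, and $t_2^e$ does not. So $t_1\varphi$ and $t_2\varphi$ are not conjugate. Finally $t_1\varphi$ commutes with an even permutation matrix of order two.

\emph{Step 3: comparison.} Let $\mathcal V$ be the complex span of $\Irr^+(A^*)$. It consists of the class functions with mean zero on each coset of $S$. Let $\cC$ be the union of the conjugates of the coset $x$. By Step 2 it consists of at least three classes $\cC_i$.

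We claim that a subspace $\mathcal K\subseteq\mathcal V$ with $\mathcal K*\mathcal V\subseteq\mathcal K$, not vanishing identically on $\cC$, contains every element of $\mathcal V$ supported on $\cC$. Put $\delta_i=(1_{\cC_i})^0=1_{\cC_i}-w_i1_\cC$, where $0<w_i<1$. For $b\in\mathcal V$ we have
$$b*\delta_i=b(\cC_i)\,\delta_i-w_i\,b\,1_\cC .$$
The $\delta_i$ span a space of dimension at least two. So if $b1_\cC\ne0$, these products are not all zero. Thus $\mathcal K$ contains some $b\ne0$ supported on $\cC$. The formula then gives $\delta_i\in\mathcal K$ for some $i$. As $\delta_i$ has no zero on $\cC$, a further application gives all the others. This proves the claim.

Let $\mathsf m$ be the linear operator $b^*\mapsto(b\chi)^*$ on $\mathcal V$. Since the link preserves $*$, we have $\mathsf m(b*b')=\mathsf m(b)*b'$. Hence the subspaces
$$\{b:\mathsf m(b)=b\chi\}\qquad\text{and}\qquad\{b:\mathsf m(b)=b\cdot(\chi\circ\iota)\}$$
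are both stable under $*$-multiplication by $\mathcal V$. By \eqref{atr} the first contains $a^*$. This character is irreducible on $S$, so it vanishes identically on no coset of $S$.

By Brauer's second main theorem the characteristic function $\sigma$ of a $p$-section is a combination of characters in the principal block. So by \eqref{atp} the second subspace contains $\sigma^0$. By Step 2 we can choose the section so that $\sigma^0$ does not vanish on $\cC$. Therefore both subspaces contain $\delta_1$, and $\chi(x)=\chi(\iota x)$. \qed

\smallskip
Call a $p$-element of $\Out(S)$ \emph{of field type} if it is conjugate to an element of $\Phi$.

\begin{prop}\label{type}
Suppose that $\tilde A$ is a $p$-group. Identify $\tilde A$ and $\tilde A^*$ with Sylow subgroups $U$ and $U^*$ of $\bar A$ and $\bar A^*$. Then $y\in U^*$ is of field type if and only if $\iota(y)$ is.
\end{prop}

{\bf Proof.} By symmetry it suffices to prove one direction. Let $y$ be of field type and of order $p^c>1$. It has a preimage $\hat y\in A^*$ of order $p^c$. Put $x=\iota(y)$, and let $K\le A$ and $K^*\le A^*$ be the preimages of $\langle x\rangle\le\tilde A$ and $\langle y\rangle\le\tilde A^*$.

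Apply Proposition \ref{graded} repeatedly along a chain of subgroups of index $p$ from $U$ down to $\langle x\rangle$, and then once more to $\langle x\rangle\cong\Z/p^c$. This gives an isomorphism between the principal blocks of $\cO K^*$ and $\cO K$ which respects the gradings by $\langle x\rangle$. So $\hat y$ gives an element $\sum c_gg$ of $\cO K$, supported on preimages of $x$, whose $p^c$-th power is the principal block idempotent. By Brauer's third main theorem the coefficient of $1$ in this idempotent is a unit. By the congruence of Cohn and Livingstone \cite{CL}, \cite[(7.1)]{Se}, that coefficient is congruent modulo $p$ to
$$\sum_{g^{p^c}=1}c_g^{\,p^c}.$$
So $x\in\tilde A$ has a preimage $g\in A$ with $g^{p^c}=1$. By Proposition \ref{field}, $\nu(g)=\nu(y)$ has order $p^c$. By (L2), $g$ is conjugate to $\nu(g)$. The image of $g$ in $\bar A$ is conjugate to $x\in U$, so $x$ is of field type. \qed

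\smallskip
{\bf Proof of Theorem \ref{simple}.} Conjugate $A$ and $A^*$ so that $U=\bar A\cap\bar\Sigma$ and $U^*=\bar A^*\cap\bar\Sigma$ are Sylow subgroups. If $D=1$, then $\bar\Sigma=\Phi$, and by Proposition \ref{field} we may take $\gamma=1$. So let $D\ne1$. We show that some $\gamma_j$ works.

Suppose first that $\tilde A$ is not a $p$-group. We calculate modulo the diagonal $p'$-automorphisms. Some $p'$-element $w\in\bar A$ acts non-trivially, hence without fixed points, on $D$. After conjugation $w\in\Psi$. Put $D_0=\bar A\cap D$. The Frattini argument gives $\bar A=D_0\rtimes(\bar A\cap\Psi)$. In $\tilde A$ the subgroup $D_0$ is the commutator subgroup, and all its complements are conjugate. The same applies to $A^*$. So after conjugation $\iota$ maps $U^*\cap D$ to $U\cap D$ and $U^*\cap\Phi$ to $U\cap\Phi$. It is a $j$-th power map on the first group, and by Proposition \ref{field} it is the identity on the second. Hence it agrees with $\gamma_j$.

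Now let $\tilde A$ be a $p$-group, so that $\iota:U^*\to U$. Write $D$ additively. By Proposition \ref{field} we have $U^*\cap D=U\cap D=:D_0$, and $\iota$ acts on $D_0$ as multiplication by some $j_0$ prime to $p$. Write $U^*=\langle D_0,(s,\varphi)\rangle$ and $\iota(s,\varphi)=(s',\varphi)$. Let $\varphi$ act on $D$ as multiplication by $\kappa\equiv1\pmod p$. Then
$$(s,\varphi)^m=(N_ms,\varphi^m),\qquad N_m=1+\kappa+\dots+\kappa^{m-1},$$
and $N_m$ has the same $p$-part as $m$. An element $(d,\varphi^m)$ is of field type if and only if $d\in N_m(\kappa-1)D$. Conjugating $A$ by $D$ changes $s'$ by an arbitrary element of $(\kappa-1)D$. So we need $j$ prime to $p$ which acts on $D_0$ as $j_0$ and satisfies $s'-js\in(\kappa-1)D$.

If $s\in D_0+(\kappa-1)D$, change the generator so that $s\in(\kappa-1)D$. Then $s'\in(\kappa-1)D$ by Proposition \ref{type}, and $j=j_0$ works.

Otherwise, by symmetry, neither $s$ nor $s'$ lies in $D_0+(\kappa-1)D$. As $D$ is a cyclic $p$-group, both $\langle s\rangle$ and $\langle s'\rangle$ properly contain this subgroup. Put $m=|\langle s\rangle:D_0|$. Then $N_ms$ generates $D_0$, and $(0,\varphi^m)\in U^*$. Its image $(N_m(s'-j_0s),\varphi^m)$ is of field type. So after changing $s'$ by an element of $(\kappa-1)D$, which does not change $\langle s'\rangle$, we have $N_ms'=j_0N_ms$. In particular $|\langle s'\rangle:D_0|\le m$, and by symmetry equality holds. Hence $s'=js$ with $j$ prime to $p$. Finally $(j-j_0)N_ms=0$, so $j$ acts on $D_0$ as $j_0$. \qed

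\begin{cor}\label{cor}
Let $G$ be any finite group, let $\Z G=\Z H$ and let $p\ge5$. Let $P$ and $P^*$ be Sylow $p$-subgroups of $G$ and $H$.
\begin{enumerate}
\item[(a)] Let $Z/O_{p'}(G)$ be the centre of the layer of $G/O_{p'}(G)$. Then $P/(P\cap Z)\cong P^*/(P^*\cap Z^*)$.
\item[(b)] If $G$ has no composition factor $\PSL^\epsilon_n(q)$ with $p\mid\gcd(n,q-\epsilon)$, then $P\cong P^*$.
\item[(c)] If $P$ has nilpotency class at most $p-2$, or $p$-rank at most $p-2$, or order less than $p^p$, then $P\cong P^*$.
\end{enumerate}
\end{cor}

{\bf Proof.} We may assume $O_{p'}(G)=1$, so $Z$ is a $p$-group. Let $E$ be the layer of $G$.

(a) A $p'$-element centralising $F^*(G)/Z$ centralises the perfect group $E$. So it centralises $Z$, and then $O_p(G)$. It is therefore trivial. Hence $O_{p'}(G/Z)=1$, and the components of $G/Z$ are the simple factors of $E/Z$. Now apply Theorem \ref{main} to $\Z[G/Z]=\Z[H/Z^*]$.

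(b) The groups named are the only simple groups whose Schur multiplier has order divisible by $p$ \cite[\S6.1]{GLS}.

(c) A non-simple component contains a copy of a Sylow $p$-subgroup of some $\SL_p^\epsilon(q)$ with $p\mid q-\epsilon$. In it, the diagonal matrices of order dividing $p$ and a $p$-cycle generate a group of order $p^p$, class $p-1$ and $p$-rank $p-1$. \qed

\section{Scope of the results}

No computer calculations are used. The classification of finite simple groups enters through \cite{KLST}, through Schreier's conjecture, and through the description of automorphism groups and multipliers in Section 3.

We have not settled (SQ) in full. For $p=3$ the reduction holds, but $(\mathrm R_3)$ has not been verified for all simple groups. For $p=2$ the second statement of (B), and with it our proof of Lemma \ref{lift}, is not available. For $p\ge5$ one case remains, that of a linear or unitary component with non-trivial centre. There Corollary \ref{cor}(a) determines $P/(P\cap Z)$, but we do not know whether the extension by $P\cap Z$ is determined. Finally, our isomorphism $P^*\to P$ need not be induced by the class sum correspondence, so we do not claim that $P$ and $P^*$ are conjugate in $\Q G$.

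\end{document}
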